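\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\osc}{osc}

\title[Doubly nonlinear equations in non-divergence form]{On the Krylov--Safonov
estimate for doubly nonlinear equations and the two-phase Stefan problem}
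\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish an interior H\"older estimate for possibly sign-changing solutions of
equations in non-divergence form modeled on
\[
\partial_t\big(|u|^{q-1}u\big)=|Du|^{p-2}a_{ij}(x,t)D_{ij}u,\qquad (p-2)(p-1-q)\ge0,
\]
assuming nothing on the coefficients but uniform ellipticity. In every dimension
$N\ge2$ the estimate fails for all other $p>1$ and $q>0$. The method also gives a
logarithmic modulus of continuity for the temperature in the two-phase Stefan problem
in non-divergence form. The main tool is a measure estimate that depends on the
enthalpy through its total increment, and needs no upper bound on its derivative.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}
The theorem of Krylov and Safonov \cite{KS} bounds the H\"older norm of solutions to
$u_t=a_{ij}D_{ij}u$ with no regularity of the coefficients. We ask for which $p>1$ and
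$q>0$ it extends to
\begin{equation}\label{model}
\partial_t\big(|u|^{q-1}u\big)=|Du|^{p-2}a_{ij}(x,t)D_{ij}u
\quad\text{in }E_T:=E\times(0,T],
\end{equation}
where $E\subset\rr^N$ is open and $\lm I\le(a_{ij})\le\Lm I$ with $0<\lm\le\Lm$.

More generally, we work with the pair of inequalities
\begin{equation}\label{eq}
|Du|^{p-2}\M^-(D^2u)\le b(u)\,u_t\le|Du|^{p-2}\M^+(D^2u)\quad\text{in }E_T,
\end{equation}
where $\M^\pm$ are the Pucci operators with constants $\lm,\Lm$. They cover linear,
quasilinear and fully nonlinear operators alike. The function $b:\rr\to[0,\infty)$ is
continuous, and for some positive constants $C_o,C_1$,
\begin{equation}\label{struct}
C_o(\eps+|s|)^{q-1}\le b(s)\le C_1(\eps+|s|)^{q-1}\quad\text{for all }s\in\rr.
\end{equation}
Here $\eps\ge0$ if $q\ge1$, and $\eps>0$ if $q<1$. The {\it data} are
$\{N,p,q,\lm,\Lm,C_o,C_1\}$; note that $\eps$ is not among them. Unless stated
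otherwise, $\gm$ denotes a positive constant depending only on the data. Solutions are
understood in the viscosity sense of Section~\ref{S:def}. We write
$Q_r:=B_r\times(-r^p,0]$.

\subsection{Interior Regularity}
For a bounded solution $u$, fix $M>0$ with $M\ge\max\{\sup|u|,\eps\}$. Let $\Gamma$ be
the parabolic boundary of $E_T$. For a compact set $\mathcal K\subset E_T$ put
\[
\dist_p(\mathcal K;\Gamma):=\inf\Big\{|x-y|+M^{\frac{p-q-1}p}|t-s|^{\frac1p}:\
(x,t)\in\mathcal K,\ (y,s)\in\Gamma\Big\}.
\]

\begin{theorem}\label{T1}
Assume that
\begin{equation}\label{range}
(p-2)(p-1-q)\ge0.
\end{equation}
There are $\gm>1$ and $\beta\in(0,1)$, depending only on the data, such that every
bounded solution of \eqref{eq}--\eqref{struct} satisfies
\[
|u(x_1,t_1)-u(x_2,t_2)|\le\gm M
\left(\frac{|x_1-x_2|+M^{\frac{p-q-1}p}|t_1-t_2|^{\frac1p}}
{\dist_p(\mathcal K;\Gamma)}\right)^{\beta}
\]
for all compact $\mathcal K\subset E_T$ and all $(x_1,t_1),(x_2,t_2)\in\mathcal K$.
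\end{theorem}

Condition \eqref{range} includes the porous medium and fast diffusion equations
($p=2$, any $q$), Trudinger's equation ($q=p-1$, any $p$), and the doubly degenerate
and doubly singular ranges. It cannot be relaxed.

\begin{theorem}\label{T2}
Let $N\ge2$ and $(p-2)(p-1-q)<0$. There are $\lm,\Lm,C_o,C_1$, depending only on
$N,p,q$, and solutions $u_n\in C^1(\overline{Q_1})$ of \eqref{eq}--\eqref{struct} in
$Q_1$, with $0<\eps_n\le u_n<1$, such that
\[
\lim_{n\to\infty}\osc_{Q_r}u_n=1\quad\text{for every }r\in(0,1).
\]
Hence no modulus of continuity can be determined by the data and $M$.
\end{theorem}

\begin{remark}
Letting $\dist_p(\mathcal K;\Gamma)\to\infty$ in Theorem~\ref{T1} shows that, under
\eqref{range}, bounded solutions in $\rr^N\times(-\infty,0]$ are constant.
\end{remark}

\subsection{The Stefan Problem}
Now let $p=2$, and replace \eqref{struct} by the conditions
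\begin{equation}\label{stefan}
b\ge C_o\ \text{ in }\rr,\qquad b(s)\le C_1\ \text{ for }|s|\ge\eps,\qquad
\int_{-\eps}^{\eps}b(s)\,ds\le C_1,
\end{equation}
for some $\eps\in(0,1]$. They are satisfied, uniformly in $\eps$, by the derivatives
of the usual mollifications of the two-phase enthalpy $s+L\chi_{\{s>0\}}$.

\begin{theorem}\label{T3}
Let $p=2$, and let $u$ be a solution of \eqref{eq}, \eqref{stefan} in $Q_1$ with
$|u|\le1$. There are $\gm,\beta>0$, depending only on $N,\lm,\Lm,C_o,C_1$, such that
\[
\osc_{Q_r}u\le\gm\,|\ln r|^{-\beta}+4\eps\quad\text{for all }r\in(0,\tfrac12].
\]
\end{theorem}

Any other bound on $|u|$ reduces to this one by scaling, at the cost of changing
$C_1$. The Arzel\`a--Ascoli argument then gives the following.

\begin{corollary}\label{C1}
Let $u_n$ be uniformly bounded solutions of \eqref{eq} in $E_T$, with fixed data and
with coefficients $b_n$ for which $\eps_n\to0$. Assume either
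\eqref{struct}--\eqref{range}, or $p=2$ and \eqref{stefan}. Then a subsequence
converges locally uniformly. The limit is locally H\"older continuous in the first
case, and has a local logarithmic modulus of continuity in the second.
\end{corollary}

\begin{remark}
For $q\ge1$, Theorem~\ref{T1} applies to \eqref{model} directly. For $q<1$, and for the
Stefan problem, $b$ is unbounded in the limit equation. There our results are estimates
uniform in the regularization, and they concern the limits in Corollary~\ref{C1}. Some
such selection is necessary. Indeed, for $N=3$ and $q<1$, the functions
$(1-r/|x|)_+$, $r>0$, are all viscosity solutions of $u_t=|u|^{1-q}\Delta u$, and they
are not equicontinuous. We do not study the uniqueness of the limits.
\end{remark}

\subsection{Novelty and Significance}
In divergence form, the H\"older regularity of signed solutions was proved in
\cite{BDL} for $q=p-1$, in \cite{BDLS} for $p>2$ and $q<p-1$, and in \cite{LS} for
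$p<2$ and $q>p-1$. The two remaining, mixed, regimes were settled recently in
\cite{Sk,CHKL}: a part of each is regular, and the rest admits discontinuous solutions.
The continuity of the temperature in the Stefan problem goes back to \cite{CE,DB}, and
a modulus of the type in Theorem~\ref{T3} was found in \cite{BKU}. These works rest on
energy estimates, which \eqref{eq} does not possess.

In non-divergence form, the closest results we know treat one degeneracy at a time.
Chang-Lara and Santos \cite{CS} proved H\"older estimates for non-negative solutions of
porous medium type ($p=2$, $q<1$), written in the pressure variable. Arya and Julin
\cite{AJ} proved Harnack estimates for $q=1$ and $p>2$. The novelty of
Theorem~\ref{T1} lies off the line $q=1$. To our knowledge it is the first estimate of
Krylov--Safonov type for sign-changing porous medium equations, for fast diffusion,
and for doubly nonlinear equations. Likewise, we know of no earlier counterpart of the
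Caffarelli--Evans theorem with measurable coefficients in non-divergence form.
Theorem~\ref{T2} shows a difference between the two theories: without the divergence
structure, the mixed regimes are lost entirely. We leave open the mixed regimes for
$N=1$, and the best exponent in Theorem~\ref{T3}.

Our strategy is that of B\"ogelein, Duzaar, Liao and Sch\"atzler \cite{BDLS}. One of
the two extreme values of $u$ is always away from zero relative to the oscillation.
Near that value the equation is of $p$-Laplace type, and positivity expands from any
set of positive measure. Near the other value one needs only a De Giorgi type lemma
and the propagation of pointwise bounds. In the singular range we use wide cylinders,
as in \cite{LS}.

The main difficulty is the De Giorgi type lemma. The classical measure estimate
\cite{KS,W} uses test functions that increase in time at their spatial maximum, and its
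constant therefore depends on $\sup b$. We use instead Hopf--Lax kernels, whose maximum
is constant in time, after a change of unknown that absorbs the enthalpy. The resulting
Jacobian is not integrable in time, but this is cured by averaging over the initial
time of the kernel. Sliding test functions is a standard device, see \cite{Sa}. Placing
their vertices where the solution is large is an idea of \cite{IS16}, and the role of an
eikonal term near the degenerate level was observed in \cite{CS}. The covering argument
in Lemma~\ref{L:cluster} is a variant of the one in \cite{KS}. The examples in
Theorem~\ref{T2} are built from backward self-similar profiles, as are those of
\cite{CHKL}.

\subsection{Notations and Definitions}\label{S:def}
For a symmetric matrix $X$ with positive and negative parts $X_\pm\ge0$, we set
\[
\M^-(X)=\lm\tr X_+-\Lm\tr X_-,\qquad \M^+(X)=-\M^-(-X).
\]
Let $p'=p/(p-1)$ and $\ell:=2+p'$. A function $\phi\in C^{2,1}$ {\it touches $u$ from
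below} at $(x_o,t_o)$ if $\phi=u$ there, and $\phi\le u$ at all nearby points with
$t\le t_o$. A continuous function $u$ is a {\it super-solution} if the following hold
at every such point.
\begin{itemize}
\item[(i)] If $D\phi\ne0$ or $p\ge2$, then $b(u)\phi_t\ge|D\phi|^{p-2}\M^-(D^2\phi)$.
\item[(ii)] If $\phi=f(t)-K|x-x_o|^\ell$ with $K>0$, then $b(u)f'(t_o)\ge0$.
\end{itemize}
For $p\ge2$, (ii) is contained in (i). For $p<2$ it is a case of the condition of
Ohnuma and Sato \cite{OS}. We call $u$ a {\it solution} of \eqref{eq} if it is a
super-solution and $-u$ is a super-solution for the coefficient $s\mapsto b(-s)$.

If $u$ is a super-solution, then so is $k^{-1}[u(rx,k^{2-p}r^pt)-\mu]$, for the
coefficient $s\mapsto b(\mu+ks)$. Finally, we write $e(s):=\int_0^sb$ for the enthalpy.

\section{Measure Estimates}\label{S:meas}
In Sections~\ref{S:meas} and \ref{S:tools}, $p>1$ is arbitrary and $b\ge0$ is
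continuous. Conditions \eqref{struct} and \eqref{stefan} are not assumed. Constants
depend on $N,p,\lm,\Lm$ and on the parameters indicated.

\begin{lemma}\label{L:trans}
Let $\dl,\kappa>0$. The solution of $P'=1+\kappa bP^{2-p}$, $P(0)=\dl$, exists on
$[0,\infty)$, and for some $\gm_p\ge1$ depending only on $p$,
\begin{equation}\label{Pbound}
\dl+s\le P(s)\le\gm_p\Big(\dl+s+\big(\kappa e(s)\big)^{\frac1{p-1}}\Big).
\end{equation}
Let $v\ge0$ be a super-solution, and put $\Psi(s)=\int_0^s1/P$ and $w=\Psi(v)$. Suppose
that $\psi$ touches $w$ from below at $(x_o,t_o)$. If $D\psi\ne0$ there, then at that
point
\begin{equation}\label{T}
b(v)P(v)^{2-p}\big(\psi_t-\lm\kappa|D\psi|^p\big)\ge
|D\psi|^{p-2}\big(\M^-(D^2\psi)+\lm|D\psi|^2\big).
\end{equation}
If $\psi=f(t)-K|x-x_o|^\ell$ and $b(v(x_o,t_o))>0$, then $f'(t_o)\ge0$.
\end{lemma}
\begin{proof}
The lower bound in \eqref{Pbound} is clear. Moreover,
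\[
P(s)^{p-1}=\dl^{p-1}+(p-1)\kappa e(s)+(p-1)\int_0^sP^{p-2}.
\]
If $p\le2$, the last term is at most $(\dl+s)^{p-1}$. If $p>2$, it is at most
$(p-1)sP(s)^{p-2}$, which can be absorbed unless $P(s)\le2(p-1)s$. This proves the
upper bound, and with it global existence.

Continue $P$ slightly to the left of $0$, and let $\Phi=\Psi^{-1}\in C^2$. Then
$\phi=\Phi(\psi)$ touches $v$ from below, and at the contact point
\[
\phi_t=P\psi_t,\qquad D\phi=PD\psi,\qquad D^2\phi=P\,(D^2\psi+P'D\psi\otimes D\psi).
\]
As $\M^-$ is superadditive, (i) gives
\[
bP^{2-p}\psi_t\ge|D\psi|^{p-2}\big(\M^-(D^2\psi)+\lm P'|D\psi|^2\big).
\]
Inserting the equation for $P'$ yields \eqref{T}. The last claim follows from (ii),
since $\Phi(\psi)\ge\Phi(f(t))-K'|x-x_o|^\ell$ near $(x_o,t_o)$ for some $K'>0$.
\end{proof}

The next proposition takes the place of the De Giorgi type lemma.

\begin{proposition}\label{P:meas}
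There are $\dl_o\in(0,\frac14)$ and $\gm>1$, depending only on $N,p,\lm,\Lm$, with the
following property. Let $H\ge1$, and assume that $e(1)\le H$ and that $b\ge1/H$ in
$[\dl_o,1]$. If $v\ge0$ is a super-solution in $Q_1$ and
\[
|\{v<1\}\cap Q_1|\le\gm^{-1}H^{-2-\frac Np},
\]
then $v(0,0)\ge\frac12$.
\end{proposition}
\begin{proof}
We assume $v(0,0)<\frac12$ and bound $|\{v<1\}\cap Q_1|$ from below.

{\it Step 1. Choice of constants.} Define $\dl_o$ by
\[
\frac1{2\gm_p}\ln\frac1{4\dl_o}=\frac{N\Lm}\lm+1.
\]
Apply Lemma~\ref{L:trans} with $\dl=\dl_o$ and $\kappa=\kappa_o/H$, where
$\kappa_o\le\dl_o^{p-1}$ is fixed below. Then $\dl_o\le P(s)\le2\gm_p(\dl_o+s)$ in
$[0,1]$. Consequently,
\begin{equation}\label{gap}
\Psi(\tfrac12)-\Psi(\dl_o)\ge\frac{N\Lm}\lm+1,\qquad
\Psi(1)-\Psi(\tfrac12)\ge\frac1{8\gm_p},\qquad\Psi(1)\le\frac1{\dl_o}.
\end{equation}
Let $a_1<a_2$ divide $[\Psi(\frac12),\Psi(1)]$ into three equal parts. With
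$c=p\lm\kappa$, introduce the kernel
\[
\LL(x,\tau)=\frac{|x|^{p'}}{p'(c\tau)^{p'-1}},\qquad\tau>0.
\]
For $x\ne0$, direct computation gives
\begin{equation}\label{kernel}
\begin{gathered}
x=c\tau|D\LL|^{p-2}D\LL,\qquad\LL=\frac{c\tau}{p'}|D\LL|^p,\\
\partial_\tau\LL=-\lm\kappa|D\LL|^p,\qquad D^2\LL\le\frac{p'}{c\tau}|D\LL|^{2-p}I.
\end{gathered}
\end{equation}
Fix $\kappa_o$ so small that $\LL(x,\tau)>1/\dl_o$ whenever $|x|\ge\frac14$ and
$\tau\le\frac12$. Then take $\varrho=\varrho_oH^{-1/p}\le\frac14$, with $\varrho_o$
independent of $H$ and so small that
\[
\LL(y,-s)\le a_1-\Psi(\tfrac12)\quad\text{for all }
(y,s)\in S:=B_\varrho\times(-\tfrac12,-\tfrac14).
\]

{\it Step 2. Regularization.} As in \cite{JJ}, we use an inf-convolution with a high
power in space. For small $h>0$, put
\[
w_h(x,t)=\min\Big\{w(x',t')+\frac{|x-x'|^\ell+|t-t'|^2}h:\
|x'|\le\tfrac34,\ -\tfrac34\le t'\le0\Big\}.
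\]
We consider $w_h$ in $Q':=\overline{B_{1/2}}\times[-\frac12,0]$. There $0\le w_h\le w$,
and $w_h\to w$ uniformly as $h\to0$. The function $w_h$ is semiconcave in $(x,t)$, so
it is twice differentiable almost everywhere by Alexandrov's theorem. We call such
points {\it regular}.

Let $(\hat x,\hat t)$ be a minimizer for $(x,t)\in Q'$. It tends to $(x,t)$ uniformly as
$h\to0$. So for small $h$ it is off the parabolic boundary of the set over which we
minimize, and $\hat v:=v(\hat x,\hat t)$ satisfies
\begin{equation}\label{hat}
w_h(x,t)-1\le\Psi(\hat v)\le w_h(x,t).
\end{equation}
At a regular point, write
\[
\xi=Dw_h,\qquad X=D^2w_h,\qquad g=\lm\kappa|\xi|^p-\partial_tw_h.
\]
A function touching $w_h$ from below at $(x,t)$ touches $w$ from below at
$(\hat x,\hat t)$, after a translation and the addition of a constant. Hence \eqref{T}
gives
\begin{equation}\label{ae}
b(\hat v)P(\hat v)^{2-p}g+|\xi|^{p-2}\M^-(X)+\lm|\xi|^p\le0\quad\text{if }\xi\ne0.
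\end{equation}
If $\xi=0$, then $\hat x=x$ and $\partial_tw_h=2(t-\hat t)/h$. In this case the function
\[
(x',t')\mapsto w_h(x,t)-h^{-1}\big(|x-x'|^\ell+|t-t'|^2\big)
\]
touches $w$ from below at $(x,\hat t)$, and the last claim of Lemma~\ref{L:trans} gives
\begin{equation}\label{axis}
g\le0\quad\text{if }\xi=0\text{ and }b(\hat v)>0.
\end{equation}

{\it Step 3. Contact points.} For $(y,s)\in S$ and $s<t\le0$, let $\tau=t-s$ and
\[
W(y,s,t)=\min_{|x|\le1/2}\big[w_h(x,t)+\LL(x-y,\tau)\big].
\]
This function is locally Lipschitz in $t$, and it tends to $w_h(y,s)$ as
$t\downarrow s$. Moreover $W(y,s,0)\le w(0,0)+\LL(y,-s)<a_1$. Therefore
\begin{equation}\label{drop}
\int_s^0(\partial_tW)_-\,\chi_{\{a_1<W<a_2\}}\,dt\ge a_2-a_1
\quad\text{whenever }w_h(y,s)>a_2.
\end{equation}

Suppose that $a_1<W(y,s,t)<a_2$, and let $x$ be a minimizer. Since
$\LL(x-y,\tau)<1/\dl_o$, we have $|x|<\frac12$. Suppose in addition that $(x,t)$ is
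regular. Then $\xi=-D\LL(x-y,\tau)$, so by \eqref{kernel},
\begin{equation}\label{map}
y=Y(x):=x+c\tau|\xi|^{p-2}\xi,
\end{equation}
where $Y(x)=x$ if $\xi=0$. If $\partial_tW$ exists, it equals the time derivative of the
minimized expression at $x$, that is,
\begin{equation}\label{env}
\partial_tW(y,s,t)=-g(x,t).
\end{equation}

We claim that if $g(x,t)>0$, then
\begin{equation}\label{claim}
x\ne y,\qquad w_h(x,t)<a_2,\qquad c\tau|\xi|^{p-2}|X|\le\gm,\qquad
g\le\frac{\gm H^2}\tau.
\end{equation}
The second assertion is clear, and by \eqref{hat} it implies $\hat v<1$. If $x=y$, then
$\xi=0$ and $w_h(x,t)=W>a_1$. By \eqref{gap} and \eqref{hat}, $\hat v\in[\dl_o,1]$, and
this contradicts \eqref{axis}. Thus $x\ne y$ and $\xi\ne0$, and minimality gives
\[
X\ge-D^2\LL\ge-\frac{p'}{c\tau}|\xi|^{2-p}I.
\]
Inserting this in \eqref{ae}, we obtain
\begin{equation}\label{key}
b(\hat v)P(\hat v)^{2-p}g+\lm|\xi|^{p-2}\tr X_++\lm|\xi|^p\le\frac{N\Lm p'}{c\tau}.
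\end{equation}
All three terms on the left are non-negative. The second one gives the bound on $X$.
The third one gives $\LL(x-y,\tau)\le N\Lm/\lm$, whence $w_h(x,t)>a_1-N\Lm/\lm$. By
\eqref{gap} and \eqref{hat}, again $\hat v\in[\dl_o,1]$. So $b(\hat v)\ge1/H$ and
$\dl_o\le P(\hat v)\le4\gm_p$. As $c=p\lm\kappa_o/H$, the first term in \eqref{key}
gives the bound on $g$.

{\it Step 4. The area formula.} Fix $s$, and fix $t>s$ such that $(x,t)$ is regular for
a.e.\ $x$. For $j\in\mathbb N$, consider the points $x\in B_{1/2}$ that are minimizers
for some $y\in B_\varrho$ with $|x-y|\ge1/j$. At these points the semiconcave function
$w_h(\cdot,t)$ is touched from below by paraboloids of fixed opening, on balls of fixed
radius. Hence $Dw_h$ exists and is locally Lipschitz on this set, and it is bounded away
from zero there. So the map $Y$ in \eqref{map} is locally Lipschitz on this set, and it
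sends null sets to null sets.

It follows that, for a.e.\ $y$ with $a_1<W<a_2$, all minimizers are regular; those with
$x=y$ only exclude a null set of $y$ as well. Almost everywhere on the sets above,
\[
DY=I+c\tau|\xi|^{p-2}\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big)X.
\]
This matrix is bounded by $\gm$ wherever \eqref{claim} holds. By \eqref{env},
\eqref{claim} and the area formula, for a.e.\ $(s,t)$,
\[
\int_{B_\varrho}(\partial_tW)_-\,\chi_{\{a_1<W<a_2\}}\,dy\le
\gm\int_{B_{1/2}}g\,\chi_{\{w_h<a_2\}}\,\chi_{\{0<g\le\gm H^2/(t-s)\}}\,dx.
\]
We integrate over $s\in(-\frac12,-\frac14)$ and $t\in(s,0)$. The function $g$ does not
depend on $s$, so for each $(x,t)$,
\[
\int_{-\infty}^tg\,\chi_{\{0<g\le\gm H^2/(t-s)\}}\,ds\le\gm H^2.
\]
Together with \eqref{drop}, this gives
\[
(a_2-a_1)\,|\{w_h>a_2\}\cap S|\le\gm H^2\,|\{w_h<a_2\}\cap Q'|.
\]
For small $h$ we have $\{v\ge1\}\cap Q'\subset\{w_h>a_2\}$. Therefore
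$|S|\le\gm H^2|\{v<1\}\cap Q_1|$. Since $|S|\ge\gm^{-1}H^{-N/p}$, the proof is complete.
\end{proof}

For $Q=B_r(y)\times(s-\tau,s]$, write $\frac12Q=B_{r/2}(y)\times(s-\frac12\tau,s]$.

\begin{corollary}\label{C:meas}
Let $k,\vartheta>0$ and $H\ge1$. Assume that $e(k)\le Hk$ and that $b\ge1/H$ in
$[\dl_ok,k]$. Let $v\ge0$ be a super-solution in
$Q=B_r(y)\times(s-\vartheta k^{2-p}r^p,s]$. There is $\gm(\vartheta)>1$ such that
\[
|\{v<k\}\cap Q|\le\gm(\vartheta)^{-1}H^{-2-\frac Np}|Q|
\quad\Longrightarrow\quad v\ge\tfrac12k\ \text{ in }\tfrac12Q.
\]
\end{corollary}
\begin{proof}
Let $r'=r\min\{\frac12,(\vartheta/2)^{1/p}\}$. Each point of $\frac12Q$ is the vertex of
a cylinder in $Q$ of radius $r'$ and height $k^{2-p}r'^p$. Rescale this cylinder to
$Q_1$ and apply Proposition~\ref{P:meas}.
\end{proof}

\section{Preliminary Tools}\label{S:tools}
We first prove three lemmas that transport pointwise bounds. For $|x|\le1$, let
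\[
\zeta(x)=\frac{e^{-K|x|^\ell}-e^{-K}}{1-e^{-K}},\qquad
L\zeta:=|D\zeta|^{p-2}\M^-(D^2\zeta).
\]
For $x\ne0$ we have
\[
L\zeta\ge|D\zeta|^{p-1}\big[\lm K\ell|x|^{\ell-1}-\Lm(\ell+N)|x|^{-1}\big].
\]
Fix $K$ so that the bracket is at least $1$ for $|x|\ge\frac12$. Since
$(\ell-1)(p-1)>1$, there are positive constants $c_*$, $C_*$ and $\zeta_o<1$ with
\begin{equation}\label{zeta}
L\zeta\ge c_*\ \text{ for }\tfrac12\le|x|\le1,\qquad
L\zeta\ge-C_*\ \text{ and }\ \zeta\ge\zeta_o\ \text{ for }0<|x|\le\tfrac12.
\end{equation}
Moreover, $\zeta\ge1-\gm|x|^\ell$.

In each proof we lower a barrier by a small constant and show that there is no first
contact with the super-solution. The constant is then sent to zero.

\begin{lemma}\label{L:barrier}
Assume that $1/H\le b\le H$ in $[0,k]$, and put $\theta=k^{2-p}$. There are
$\eta\in(0,1)$ and $0<T_1<T_2$, depending on $H$ but not on $k$, with the following
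property. If $z\ge0$ is a super-solution in $B_{16r}(y)\times[s,t_*]$ and
$z(\cdot,s)\ge\frac12k$ in $B_r(y)$, then $z\ge\eta k$ at all points with $t\le t_*$ of
the cylinders
\[
B_{r/2}(y)\times[s,s+T_2\theta r^p]\quad\text{and}\quad
B_{4r}(y)\times[s+T_1\theta r^p,s+T_2\theta r^p].
\]
\end{lemma}
\begin{proof}
By scaling, $k=r=1$ and $(y,s)=(0,0)$. Let $\phi=a(t)\zeta(x/R(t))$, where
\[
R'=c_1a^{p-2}R^{1-p},\qquad a'=-c_2a^{p-1}R^{-p},\qquad R(0)=1,\quad a(0)=\tfrac12.
\]
Then $a=\frac12R^{-c_2/c_1}$, so $R$ solves an autonomous equation with a positive
right-hand side. It reaches $8$ and $16$ at finite times $T_1$ and $T_2$. Choose $c_1$
with $Hc_1\sup|D\zeta|<c_*$, and then $c_2$ with $c_2\zeta_o/H>C_*+c_*$.

At a contact point we have $|x|<R(t)$ and $z\in[0,1]$. If $x\ne0$, then by \eqref{zeta},
\[
b(z)\phi_t\le a^{p-1}R^{-p}\big(-H^{-1}c_2\zeta+Hc_1|D\zeta|\big)<a^{p-1}R^{-p}L\zeta,
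\]
contrary to (i). A contact at $x=0$ contradicts (ii), because $a'<0$. Hence
$z\ge\phi\ge a(T_2)\zeta_o=:\eta$ for $|x|\le\frac12R(t)$ and $t\le T_2$.
\end{proof}

The next lemma says that slow diffusion preserves positivity for any length of time.

\begin{lemma}\label{L:slow}
Let $0\le m\le p-2$, and assume that $b(s)\ge H^{-1}|s-s_*|^m$ in $[0,1]$ for some
$s_*\ge0$. Let $v\ge0$ be a super-solution in $B_1\times[-A,0]$, with
$v(\cdot,-A)\ge k$ in $B_{1/2}$ for some $k\in(0,1]$. Then $v\ge\eta$ in
$B_{1/4}\times[-A,0]$, where $\eta>0$ depends on $k,A,H$ but not on $s_*$.
\end{lemma}
\begin{proof}
Suppose that $v(x,t_1)\ge a\zeta(2x)$ in $B_{1/2}$, where $a\le1$ and
$s_*\notin[\frac18\zeta_oa,2a]$. We claim that $v\ge\frac12a\zeta(2x)$ for
$t_1\le t\le\min\{t_1+t_o,0\}$, where $t_o>0$ is independent of $a$. We use the barrier
\[
\phi=a\Big(1-\frac{t-t_1}{2t_o}\Big)\zeta(2x).
\]
There is no contact for $|x|\ge\frac14$, since there $\phi_t\le0<L\zeta$. At a contact
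point with $|x|<\frac14$ we have $v\in[\frac14\zeta_oa,a]$, and so
$b(v)\ge H^{-1}(\frac18\zeta_oa)^{p-2}$. Therefore
\[
b(v)\phi_t\le-H^{-1}\big(\tfrac18\zeta_oa\big)^{p-2}\,\frac{a\zeta_o}{2t_o}
<-2^pC_*a^{p-1},
\]
provided $t_o$ is small. This contradicts (i) if $x\ne0$, and (ii) if $x=0$.

Apply the claim successively with $a=2^{-j}k$, $j=0,1,\dots$. The condition on $s_*$
fails for at most $1+\log_2(16/\zeta_o)$ indices, and for those we halve $a$ without
advancing in time. After at most $A/t_o+2+\log_2(16/\zeta_o)$ steps we reach $t=0$.
\end{proof}

Fast diffusion, on the other hand, carries positivity across any distance.

\begin{lemma}\label{L:fast}
Let $\sig\in(0,1)$, and assume that $e(s)\le Hs^{p-1}$ in $[0,\sig]$. Let $z\ge0$ be a
super-solution in $\overline{B_4(y)}\times[-\sig,0]$, with $z\ge\sig$ in
$\overline{B_\sig(y)}\times[-\sig,0]$. Then $z\ge\eta$ in
$B_2(y)\times[-\frac14\sig,0]$, where $\eta>0$ depends on $\sig$ and $H$.
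\end{lemma}
\begin{proof}
Put $K_1=2N\Lm/(\lm\sig)$ and $\kappa=4K_1^{1-p}/(\lm\sig)$. By \eqref{Pbound},
$P(s)\le\gm(\sig,H)(\dl+s)$ in $[0,\sig]$. So we can fix $\dl$, in terms of $\sig$ and
$H$, such that $\Psi(\sig)\ge4K_1$. In the region $\sig\le|x-y|\le4$, $-\sig\le t\le0$,
compare $w=\Psi(z)$ with
\[
\psi=K_1\Big(\frac{4(t+\sig)}\sig-|x-y|\Big).
\]
On the parabolic boundary of this region, $\psi\le w$. Inside it,
\[
\psi_t=\lm\kappa|D\psi|^p,\qquad
\M^-(D^2\psi)+\lm|D\psi|^2\ge-\frac{N\Lm K_1}\sig+\lm K_1^2>0.
\]
Thus \eqref{T} excludes a contact. For $\sig\le|x-y|\le2$ and $t\ge-\frac14\sig$, we
conclude that $z\ge\dl w\ge\dl\psi\ge\dl K_1$.
\end{proof}

The last lemma is the expansion of positivity that we use away from zero. It holds for
all $p>1$, and it gives a pointwise bound at a prescribed time, though at an unknown
place.

\begin{lemma}\label{L:cluster}
Assume that $1/H\le b\le H$ in $[0,\frac14]$, and let $\alpha\in(0,1)$. There are
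$\tau\in(0,2^{-p}]$ and $\sig\in(0,\frac14)$, depending on $H$ and $\alpha$, with the
following property. If $z\ge0$ is a super-solution in $B_2\times(-1,0]$ and
\[
\big|\{z>\tfrac14\}\cap(B_1\times(-\tau,0])\big|\ge\alpha\tau|B_1|,
\]
then $z\ge\sig$ in $\overline{B_\sig(y)}\times[-\sig,0]$ for some $y\in B_1$. If
$p\ge2$, then $\tau$ does not depend on $\alpha$.
\end{lemma}
\begin{proof}
Take $\eta,T_1,T_2$ from Lemma~\ref{L:barrier}. Let $\nu$ be the density threshold of
Corollary~\ref{C:meas} for $\vartheta=4^{-p}(T_2-T_1)$. For an integer $J$ to be chosen,
set
\[
k_j=\tfrac14\eta^j,\qquad\theta_j=k_j^{2-p},\qquad
\tau=\min\Big\{2^{-p},\ 32^{-p}T_2\min_{0\le j<J}\theta_j\Big\}.
\]
If $p\ge2$, the inner minimum is $\theta_0$, so $\tau$ is independent of $J$. The set
\[
F=\{z>\tfrac14\}\cap\big(B_1\times(-\tau,-\tfrac12\alpha\tau)\big)
\]
has measure at least $\frac12\alpha\tau|B_1|$.

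Fix $j<J$ and $(y,s)\in F$. By continuity there is $r_0>0$ such that
$z(\cdot,s)\ge k_j$ in $B_{r_0}(y)$ and $T_2\theta_jr_0^p<|s|$. Define
\[
r_i=2^ir_0,\qquad s_0=s,\qquad s_{i+1}=s_i+T_2\theta_jr_i^p,
\]
\[
D_i=B_{4r_i}(y)\times(s_i+T_1\theta_jr_i^p,\,s_{i+1}].
\]
Note that $s_{i+1}-s\le2T_2\theta_jr_i^p$. Let $n\ge1$ be the last index with
$s_n\le0$. Then $T_2\theta_jr_{n-1}^p\le\tau$, so $r_n\le\frac1{16}$ and
$B_{16r_n}(y)\subset B_2$.

Call an index $i<n$ {\it bad} if $|\{z<k_j\}\cap D_i|>\nu|D_i|$. If $i<n$ is not bad,
Corollary~\ref{C:meas} gives
\begin{equation}\label{chain}
z(\cdot,s_{i+1})\ge\tfrac12k_j\quad\text{in }B_{r_{i+1}}(y).
\end{equation}

Suppose that for some $j$ and some $(y,s)$ no index is bad. We apply
Lemma~\ref{L:barrier} at the times $s_{n-1}$ and $s_n$, and use $s_{n+1}>0$. This gives
$z\ge k_J$ in $B_{r_{n-1}/2}(y)\times[s_{n-1},0]$. Moreover,
\[
\tfrac12\alpha\tau<|s|<2T_2\theta_jr_n^p,\qquad|s_{n-1}|\ge T_2\theta_jr_{n-1}^p.
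\]
Thus $r_{n-1}$ and $|s_{n-1}|$ are bounded below in terms of $H$, $\alpha$ and $J$, and
the conclusion follows.

It remains to exclude, for large $J$, that every $j<J$ and every $(y,s)\in F$ have a bad
index. Let $i$ be the first one. By \eqref{chain} for the index $i-1$, or by the choice
of $r_0$ if $i=0$, Lemma~\ref{L:barrier} applies at the time $s_i$. It gives
$z\ge k_{j+1}$ in $D_i$. Hence
\[
|G_j\cap D_i|>\nu|D_i|,\qquad\text{where }
G_j:=\{k_{j+1}\le z<k_j\}\cap(B_2\times(-\tau,0]).
\]
The cylinder
\[
D^*=\overline{B_{4r_i}(y)}\times[s_{i+1}-2T_2\theta_jr_i^p,\,s_{i+1}]
\]
contains both $D_i$ and $(y,s)$, and $|D^*|=2T_2(T_2-T_1)^{-1}|D_i|$. It is a closed
ball of radius $r_i$ in the metric
$\max\{\frac14|x-x'|,(|t-t'|/(T_2\theta_j))^{1/p}\}$. For fixed $j$ these balls cover
$F$. Vitali's lemma selects a disjoint subfamily whose fivefold enlargements still cover
$F$. Therefore
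\[
\tfrac12\alpha\tau|B_1|\le|F|\le5^{N+p}\,\frac{2T_2}{(T_2-T_1)\nu}\,|G_j|.
\]
The sets $G_j$ are pairwise disjoint subsets of $B_2\times(-\tau,0]$. Summing over $j<J$
gives $J\alpha\le\gm(H)$, which is false if $J$ is chosen large in terms of $H$ and
$\alpha$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\subsection{The Proof Begins}
Let $\mu^-<\mu^+$ and $\varrho>0$, and put
\[
\om=\mu^+-\mu^-,\qquad m=\eps+\max\{|\mu^-|,|\mu^+|\},\qquad
\Theta=m^{q-1}\om^{2-p}\varrho^p.
\]
We shall find $R>1$ and $\eta\in(0,\frac14)$, depending only on the data, such that
\begin{equation}\label{hyp}
\mu^-\le u\le\mu^+\quad\text{in }B_{R\varrho}\times(-R\Theta,0]
\end{equation}
implies that one of the two inequalities
\begin{equation}\label{red}
u\ge\mu^-+\eta\om,\qquad u\le\mu^+-\eta\om
\end{equation}
holds throughout $B_{\eta\varrho}\times(-\eta\Theta,0]$.

Replacing $u$ by $-u$ if necessary, we may assume $\mu^+\ge|\mu^-|$. Thus $\mu^+$ is the
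extreme value that is away from zero. The function
\[
v(x,t)=\frac{u(\varrho x,\Theta t)-\mu^-}\om
\]
takes values in $[0,1]$. It solves \eqref{eq} in $B_R\times(-R,0]$ with the coefficient
$m^{1-q}b(\mu^-+\om s)$, which we denote by $b$ again.

Let $s_o=-\mu^-/\om\le\frac12$ and $s_*=\max\{s_o,0\}$. For $s\in[0,1]$,
\[
|s-s_*|\le\frac{|s-s_o|}{1-s_o}\le\frac{\eps+\om|s-s_o|}{\eps+\om(1-s_o)}\le1.
\]
Hence \eqref{struct} gives
\begin{equation}\label{B}
C_o|s-s_*|^{(q-1)_+}\le b(s)\le C_1|s-s_*|^{-(1-q)_+},\qquad
e(s)\le\gm s^{\min\{1,q\}}\quad\text{in }[0,1].
\end{equation}
In particular, $z:=1-v$ is a non-negative super-solution whose coefficient lies between
two positive constants on $[0,\frac14]$. Lemmas~\ref{L:barrier} and \ref{L:cluster}
therefore apply to $z$, with $H$ depending only on the data. For $v$ we have the
following statement.

\begin{lemma}\label{L:DG}
For each $\vartheta>0$ there is $\nu(\vartheta)\in(0,1)$, depending also on the data,
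such that for every cylinder $Q=B_r(y)\times(s-\vartheta r^p,s]$ in the domain of $v$,
\[
|\{v<\tfrac34\}\cap Q|\le\nu(\vartheta)|Q|\quad\Longrightarrow\quad
v\ge\tfrac1{16}\dl_o\ \text{ in }\tfrac12Q.
\]
\end{lemma}
\begin{proof}
Take $k=\frac12$ if $s_*\le\frac14\dl_o$, and $k=\frac18\dl_o$ otherwise. In both cases
the distance from $s_*$ to $[\dl_ok,k]$ is at least $\frac18\dl_o$. By \eqref{B},
Corollary~\ref{C:meas} applies with $H$ depending only on the data.
\end{proof}

Under \eqref{range}, at least one of the next two subsections applies.

\subsection{Reduction of Oscillation--Part I}
Assume that $p\ge2$ and $q\le p-1$. Let $\tau$ be the number from Lemma~\ref{L:cluster},
which here is independent of $\alpha$. Put $\alpha=\nu(\tau)$, and let $\sig$ be the
corresponding number in that lemma.

Denote by $\eta_1,T_1,T_2$ the constants of Lemma~\ref{L:barrier} for $z$. Set
$r_i=4^i\sig$ and $k_i=\eta_1^i\sig$, and let $n$ be the first index with $r_n\ge2$.
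Define
\[
A=T_2\sum_{i=0}^{n-1}k_i^{2-p}r_i^p,\qquad R=A+34.
\]
These numbers depend only on the data. We examine the cylinder
$Q=B_1\times(-A-\tau,-A]$.

If $|\{v<\frac34\}\cap Q|\le\alpha|Q|$, Lemma~\ref{L:DG} gives
$v(\cdot,-A)\ge\frac1{16}\dl_o$ in $B_{1/2}$. Since $(q-1)_+\le p-2$, \eqref{B} allows us
to use Lemma~\ref{L:slow}. Thus $v\ge\eta$ in $B_{1/4}\times[-A,0]$, with $\eta$
depending only on the data.

Otherwise $|\{z>\frac14\}\cap Q|>\alpha|Q|$. By Lemma~\ref{L:cluster},
$z(\cdot,-A)\ge\sig$ in $B_\sig(y)$ for some $y\in B_1$. We apply Lemma~\ref{L:barrier}
$n$ times, with radii $r_i$ and levels $k_i$, each time starting where the previous
application ended. All balls involved lie in $B_{33}$. By the choice of $A$, the last
application ends at $t=0$. As $B_1\subset B_{r_n}(y)$, we obtain
\[
z\ge k_n\quad\text{in }B_1\times\big[-(T_2-T_1)k_{n-1}^{2-p}r_{n-1}^p,\,0\big].
\]
In both cases \eqref{red} follows.

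\subsection{Reduction of Oscillation--Part II}
Assume that $p\le2$ and $q\ge p-1$, and take $R=6$. Put $\alpha=2^{-N}\nu(1)$, and let
$\tau,\sig$ be the corresponding numbers from Lemma~\ref{L:cluster}. We examine the
cylinder $Q=B_1\times(-\tau,0]$.

Suppose that $|\{v<\frac34\}\cap Q|\le\alpha|Q|$, and let $r=\tau^{1/p}\le\frac12$.
Averaging over $y\in B_{1/2}$, we find a cylinder $Q_y=B_r(y)\times(-r^p,0]$ with
\[
|\{v<\tfrac34\}\cap Q_y|\le2^N\alpha|Q_y|=\nu(1)|Q_y|.
\]
By Lemma~\ref{L:DG}, $v\ge\frac1{16}\dl_o$ in $\frac12Q_y$. In the opposite case,
Lemma~\ref{L:cluster} applies to $z$.

So, after decreasing $\sig$ in terms of the data, one of the functions $v$ and $z$ is at
least $\sig$ in $\overline{B_\sig(y)}\times[-\sig,0]$ for some $y\in B_1$. Since
$\min\{1,q\}\ge p-1$, \eqref{B} shows that the enthalpies of both functions are at most
$\gm s^{p-1}$ in $[0,\frac14]$. By Lemma~\ref{L:fast}, the same function is at least
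$\eta$ in $B_1\times[-\frac14\sig,0]$, with $\eta$ depending only on the data. This
proves \eqref{red}.

\subsection{The Proof Concluded}
Suppose first that $u$ is a solution in $Q_1$, with $|u|\le1$ and $\eps\le1$. Start with
$\mu_0^\pm=\pm1$, so that $\om_0=2$ and $m_0\in[1,2]$. Choose $\varrho_0$, in terms of
the data, so small that the cylinder in \eqref{hyp} lies in $Q_1$.

If \eqref{hyp} holds at step $n$, then \eqref{red} provides an interval
$[\mu_{n+1}^-,\mu_{n+1}^+]\subset[\mu_n^-,\mu_n^+]$ of length
$\om_{n+1}=(1-\eta)\om_n$. As $m_n\ge\frac12\om_n$ and $\eta<\frac14$, we have
$\frac12m_n\le m_{n+1}\le m_n$. With $\varrho_{n+1}=\varkappa\varrho_n$ and
$C=2^{|q-1|+|p-2|}$, it follows that
\[
C^{-1}\varkappa^p\,\Theta_n\le\Theta_{n+1}\le C\varkappa^p\,\Theta_n.
\]
Fix $\varkappa$ with $R\varkappa\le\eta$ and $RC\varkappa^p\le\eta$. Then \eqref{hyp}
holds at step $n+1$. Both $\varrho_n$ and $\Theta_n$ are bounded below by geometric
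sequences determined by the data, while $\om_n=2(1-\eta)^n$. Hence
\begin{equation}\label{decay}
\osc_{Q_r}u\le\gm r^\beta\quad\text{for all }r\in(0,1].
\end{equation}

In the general case, let $t_2\le t_1$ and $d=\frac12\dist_p(\mathcal K;\Gamma)$. We apply
\eqref{decay} to
\[
M^{-1}u\big(x_1+dx,\ t_1+M^{q+1-p}d^pt\big).
\]
This function satisfies \eqref{eq}--\eqref{struct} in $Q_1$, with $\eps$ replaced by
$\eps/M\le1$. If $(x_2,t_2)$ corresponds to a point of $Q_1$, we obtain the asserted
estimate. If not, the estimate follows from $|u|\le M$. \qed

\section{Proof of Theorem \ref{T3}}
To obtain a power dependence on the measure, we replace Lemma~\ref{L:cluster} by the
classical weak Harnack inequality \cite{KS,W,IS13}. It states that there are $p_o>0$ and
$\gm>1$, depending only on $N$ and the ellipticity constants, such that every continuous
viscosity solution $z\ge0$ of $z_t\ge\M^-(D^2z)$ in $B_4\times(-4,0]$ satisfies
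\begin{equation}\label{WH}
\Big(\iint_Qz^{p_o}\,dxdt\Big)^{1/p_o}\le\gm\inf_{B_1\times(-1,0]}z,
\qquad Q:=B_1\times(-3,-2].
\end{equation}

Suppose that $\mu^-\le u\le\mu^+$ in $Q_{4\varrho}$, where $\om=\mu^+-\mu^-$ satisfies
$4\eps\le\om\le2$. As before we may assume $\mu^+\ge|\mu^-|$, and we put
\[
v(x,t)=\frac{u(\varrho x,\varrho^2t)-\mu^-}\om.
\]
By \eqref{stefan}, the coefficient of $v$ satisfies
\[
b\ge C_o,\qquad e(1)\le C_1+\frac{C_1}\om,\qquad b\le C_1\ \text{ in }[\tfrac34,1].
\]
The last bound holds because $\mu^+-\frac14\om\ge\frac14\om\ge\eps$. So
Corollary~\ref{C:meas} applies in $Q$ with $k=\frac34$ and $H=\gm/\om$. Its threshold is
\[
\nu=\gm^{-1}\om^{2+\frac N2}.
\]

If $|\{v<\frac34\}\cap Q|\le\nu|Q|$, then $v(\cdot,-2)\ge\frac38$ in $B_{1/2}$.
Lemma~\ref{L:slow}, with $m=0$, uses only the bound $b\ge C_o$. It gives $v\ge\gm^{-1}$
in $B_{1/4}\times[-2,0]$, with $\gm$ independent of $\om$.

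Otherwise, consider $z=\min\{1-v,\frac14\}$. It satisfies $z_t\ge\M^-(D^2z)$ with the
ellipticity constants $\lm/C_1$ and $\Lm/C_o$. Where $z<\frac14$, this follows from
\eqref{eq}. Where $z=\frac14$, any test function has $\phi_t\ge0$ and $D^2\phi\le0$.
Since $z=\frac14$ on a subset of $Q$ of measure at least $\nu|Q|$, \eqref{WH} gives
$z\ge\gm^{-1}\nu^{1/p_o}$ in $B_1\times(-1,0]$.

In both cases, with $\varsigma=(2+\frac N2)/p_o+1$ and a constant
$c\in(0,2^{-\varsigma-1})$ depending only on the data,
\[
\osc_{Q_{\varrho/4}}u\le(1-c\,\om^\varsigma)\,\om.
\]
Let $\om_0=2$ and $\om_{n+1}=(1-c\,\om_n^\varsigma)\om_n$. By induction, the oscillation
of $u$ in $Q_{16^{-n}}$ is at most $\max\{\om_n,4\eps\}$. Moreover
$\om_{n+1}^{-\varsigma}\ge\om_n^{-\varsigma}+c\varsigma$, so that
$\om_n\le\gm(n+1)^{-1/\varsigma}$. The theorem follows with $\beta=1/\varsigma$. \qed

\section{Proof of Theorem \ref{T2}}
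By assumption, $\varsigma:=(p-2)/(q+1-p)$ is positive. For $X>0$ and $t<0$, define
\[
U(X,t)=(1+Z)^{-\varsigma},\qquad Z=X^{\frac{p-1}{p-2}}\,|t|^{-\frac1{p-2}}.
\]
Then
\[
U_X=-\frac{\varsigma(p-1)}{p-2}\,\frac{Z}{X(1+Z)^{\varsigma+1}},\qquad
U_t=\frac{X}{(p-1)|t|}\,U_X.
\]
Thus $U_X$ and $U_t$ both have the sign of $2-p$. We have $Z^{2-p}=X^{1-p}|t|$ and
$(\varsigma+1)(p-2)=\varsigma(q-1)$. These identities give
\[
U^{q-1}U_t=c\,|U_X|^{p-2}U_X
\]
with a constant $c=c(p,q)>0$. In addition,
\[
\frac{XU_{XX}}{U_X}=\frac{p-1}{p-2}\Big(1-\frac{(\varsigma+1)Z}{1+Z}\Big)-1
\]
is bounded in terms of $p$ and $q$.

For $\dl\in(0,1)$, set $u_\dl(x,t)=U(|x|^{p'}+\dl,\,t-\dl)$. This function belongs to
$C^1(\overline{Q_1})$ and takes values in $(0,1)$. Write $u=u_\dl$ and $r=|x|$. For $r>0$
it is smooth, $u_r\ne0$, and
\[
u^{q-1}u_t=c_o|u_r|^{p-2}\,\frac{u_r}r,\qquad\Big|\frac{ru_{rr}}{u_r}\Big|\le K_o,
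\]
where $c_o,K_o>0$ depend only on $p$ and $q$. Let $(a_{ij})$ have the eigenvalue $a'$ in
the radial direction and $a''$ in the tangential directions, where
\[
a'=\frac{c_o}{2K_o},\qquad
a''=\frac1{N-1}\Big(c_o-a'\,\frac{ru_{rr}}{u_r}\Big)\in
\Big[\frac{c_o}{2(N-1)},\frac{3c_o}{2(N-1)}\Big].
\]
Then, for $x\ne0$,
\[
u^{q-1}u_t=|Du|^{p-2}a_{ij}D_{ij}u,
\]
with ellipticity constants independent of $\dl$. Put $\eps=\min_{\overline{Q_1}}u$ and
$b(s)=\max\{|s|,\eps\}^{q-1}$. Then \eqref{struct} holds with $C_o=2^{-|q-1|}$ and
$C_1=2^{|q-1|}$, and \eqref{eq} holds classically for $x\ne0$.

On the axis $x=0$ every test function has $D\phi=0$, and
\[
u(x,t)=u(0,t)+U_X(\dl,t-\dl)\,|x|^{p'}+o(|x|^{p'}).
\]
If $p>2$, then $U_X<0$ and $p'<2$, so no test function touches $u$ from below there. One
that touches from above has $\phi_t\le u_t<0$, as required. If $p<2$, then $U_X>0$ and
$\ell>p'$, so no function $f(t)+K|x|^\ell$ touches $u$ from above there. A function
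$f(t)-K|x|^\ell$ that touches from below has $f'\ge u_t>0$, as required. Thus $u_\dl$ is
a solution in the sense of Section~\ref{S:def}.

Finally, let $\dl\to0$ with $t<0$ and $x\ne0$ fixed. If $p>2$, then $u_\dl(0,t)\to1$ and
$u_\dl(x,0)\to0$. If $p<2$, the two limits are exchanged. In both cases the oscillation
of $u_\dl$ in any $Q_r$ tends to $1$. \qed

\end{document}
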